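\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\begin{document}
\parindent0pt
\parskip1ex
\title{\bf Kronecker moduli near the diagonal, a Riccati equation, and log-concavity of Euler characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The wall-crossing formula for the $m$-Kronecker quiver is converted into a Riccati equation with explicit final value. This gives a recursion for the Euler characteristics of the moduli spaces of dimension vector $(a,a+k)$, together with the first two terms of their asymptotics for every fixed $k$. As an application, the log-concavity conjecture of S.~Okada is proved for all but finitely many $a$, and is extended to all $m\geq3$ and all $k\geq2$.
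\end{abstract}

\section{Introduction}

For coprime $a,b$, let $E_m(a,b)$ be the Euler characteristic of the moduli space of stable representations of dimension vector $(a,b)$ of the $m$-Kronecker quiver. In \cite{Ok}, S.~Okada proves the conjecture of M.~Douglas that these numbers have an exponential growth rate depending continuously on $b/a$. He then proposes a finer property \cite[Conjecture 11.1]{Ok}: for all $a\geq5$ coprime to $6$,
\begin{equation}\label{okada}
\frac{E_3(a,a+4)}{E_3(a,a+3)}\leq\frac{E_3(a,a+3)}{E_3(a,a+2)}.
\end{equation}
The conjecture is accompanied there by numerical data for $a\leq200$.

The known exact results near the diagonal concern $|b-a|\leq1$. A product formula for $E_m(a,a+1)$ is given in \cite{We}, the diagonal Donaldson-Thomas type invariants are determined in \cite{Re}, and motivic refinements are obtained in \cite{ACMR}. Asymptotics along rays are studied in \cite{Ma}. The growth rate does not decide (\ref{okada}), and neither does the leading asymptotic term, because the two sides turn out to have the same limit.

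Our first result is a recursion for $E_m(a,a+k)$, for arbitrary $k$, from which a second asymptotic term can be read off. We start from the wall-crossing formula of \cite{KS,RWC}, recalled in Section \ref{recoll}. The product of all its factors on one side of the diagonal sends one of the coordinates to an explicit function, which is computed in Section \ref{half} from the functional equation of \cite{Re} by Lagrange inversion. When the factors are applied one at a time, the slope of the level curves of this coordinate changes according to a Riccati equation (Section \ref{riccati}). Passing to the slope is what makes the asymptotic analysis possible: its coefficients, suitably normalized, decay like $b^{-1/2}$, and the sums in the recursion become Riemann sums of convergent integrals. In Section \ref{asymp} we obtain, for fixed $k\geq1$,
$$E_m(b-k,b)=\frac{A}{m}\,\kappa^k\rho^b\,b^{-5/2}\Bigl(1-\frac{A\sigma_k}{\sqrt b}+O\Bigl(\frac{\log b}{b}\Bigr)\Bigr).$$
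Here $A,\kappa,\rho$ are explicit constants depending only on $m$, and $(\sigma_k)$ is an explicit, strictly convex sequence which does not depend on $m$.

Our second result (Section \ref{app}) decides log-concavity for large dimension vectors near the diagonal. For a three-term progression which is not parallel to the diagonal, strict log-concavity holds if the progression stays on one side, and fails if it crosses. In particular, (\ref{okada}) holds for all sufficiently large $a$, and so does its analogue for every $m\geq3$ and every triple $k-1,k,k+1$ of positive integers in place of $2,3,4$.

This falls short of the full conjecture: finitely many values of $a$ remain undecided. The estimates are effective, but we have neither computed the resulting threshold nor checked the values below it.

\section{Recollections on Kronecker moduli and wall-crossing}\label{recoll}

Fix $m\geq3$. A representation of dimension vector $(a,b)$ of the $m$-Kronecker quiver is an $m$-tuple of linear maps ${\bf C}^a\to{\bf C}^b$. It is stable if $ab'-ba'>0$ for the dimension vector $(a',b')$ of each non-zero proper subrepresentation. For coprime $a,b$, the stable representations have a smooth projective moduli space \cite{King}, whose Euler characteristic we denote by $E(a,b)=E_m(a,b)$. Duality and reflection functors give
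\begin{equation}\label{symm}
E(a,b)=E(b,a)=E(a,ma-b)
\end{equation}
for $0<b<ma$; see \cite[Proposition 4.3]{We}.

The factorization in the next theorem was introduced in \cite[1.4]{KS}. Its interpretation by quiver moduli is proved in \cite{RWC}; see also \cite[Section 6]{Re}. Products denote compositions of continuous algebra automorphisms of ${\bf Q}[[x,y]]$.

\begin{theorem}\label{wc}
For coprime $(a,b)\in{\bf N}^2$, there are series
$$f_{a,b}(t)=1+E(a,b)\,t+\ldots\in{\bf Q}[[t]],$$
with $f_{1,0}=f_{0,1}=1+t$, such that the automorphisms
$$T_{a,b}:\quad x\mapsto x\,f_{a,b}(x^ay^b)^{mb},\qquad y\mapsto y\,f_{a,b}(x^ay^b)^{-ma}$$
satisfy $T_{0,1}T_{1,0}=\prod T_{a,b}$, where $b/a$ increases from left to right.
\end{theorem}

We need the diagonal factor explicitly. The following is the functional equation of \cite[Section 6]{Re} for the slope $1$. As explained there, it takes this simple form because the Euler characteristics of the stable moduli of dimension vector $(d,d)$ vanish for $d\geq2$ \cite{We}.

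\begin{theorem}\label{diag}
The series $f=f_{1,1}$ satisfies $f=(1-tf^{m-2})^{-m}$.
\end{theorem}

It is convenient to extend $E$ to all non-zero vectors in ${\bf N}^2$ by
$$\log f_{a,b}(t)=\sum_{n\geq1}n\,E(na,nb)\,t^n.$$
For non-coprime vectors, these are auxiliary rational numbers rather than Euler characteristics.

We call $k=b-a$ the excess of the monomial $x^ay^b$. The commuting derivations
$$D=y\partial_y,\qquad K=y\partial_y-x\partial_x$$
multiply this monomial by $b$ and by $k$, respectively. To a series $H$ we associate the derivation
$$\partial_H=(KH)\,D-(DH)\,K.$$
For $H=x^ay^b$, it sends $x^{a'}y^{b'}$ to $(ba'-ab')\,x^{a+a'}y^{b+b'}$. Comparing the values on $x$ and $y$, we find for coprime $(a,b)$ that
\begin{equation}\label{ham}
T_{a,b}=\exp(\partial_H),\qquad H=m\sum_{n\geq1}E(na,nb)\,x^{na}y^{nb}.
\end{equation}

\section{The product of the factors above the diagonal}\label{half}

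Let $G$ be the product of the $T_{a,b}$ with $b>a$, in the order of Theorem \ref{wc}. Let ${\cal A}={\bf Q}[[xy,y]]$ be the ring of series all of whose monomials have non-negative excess. Thus $y^r{\cal A}$ consists of the series all of whose monomials have excess at least $r$. From now on, $f$ stands for $f(xy)$ when it is viewed as an element of ${\cal A}$.

\begin{proposition}\label{Gx}
We have $G(x)=x\,(1+yf^{m-1})^m$.
\end{proposition}

\begin{proof}
Let $F\in{\bf Q}[[x,y]]$ be the $m$-th root of $G(x)/x$ with constant term $1$. Since $G(x)/x\in1+y{\cal A}$, we have $F\in1+y{\cal A}$.

Write $T_{0,1}T_{1,0}=G'G$, where $G'$ is the product of the factors with $b\leq a$. The factor $T_{1,1}$ preserves the grading by excess, and the other factors of $G'$ only add terms of smaller excess. Therefore
$$G'^{-1}(x)=xf^{-m}(1+\alpha),\qquad G'^{-1}(y)=yf^m(1+\beta),$$
where all monomials of $\alpha$ and $\beta$ have negative excess. From $T_{0,1}T_{1,0}(x)=x(1+y)^m$ we get $G(x)=G'^{-1}(x(1+y)^m)$, and hence
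$$F=f^{-1}(1+\alpha)^{1/m}\bigl(1+yf^m(1+\beta)\bigr).$$
The right hand side has no terms of excess greater than $1$, and its part of excess $1$ is $yf^{m-1}$. Together with $F\in1+y{\cal A}$, this gives $F=1+yf^{m-1}$.
\end{proof}

\begin{remark}
Bounding degrees from both sides of a factorization is a familiar device in the Riemann-Hilbert approach to the dispersionless Toda hierarchy \cite{TT}.
\end{remark}

For $X\in x(1+y{\cal A})$, we have $DX\in xy{\cal A}$ and $-KX\in x(1+y{\cal A})$. We can thus define
$$W(X)=-\frac{DX}{KX}\in y{\cal A}.$$
In other words, $W=W(X)$ is the unique series such that $D+WK$ annihilates $X$. Note that $W(x)=0$. We index the coefficients of series in $y{\cal A}$ by $y$-degree and excess, and write
$$W(G(x))=\sum_{b\geq k\geq1}w_{b,k}\,x^{b-k}y^b.$$
Put $q=m-1$ and $N=q^2-1=m(m-2)$.

\begin{proposition}\label{final}
For $b\geq k\geq1$ and $L=q^2b+qk$, we have
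$$w_{b,k}=m^2q^k\,\frac bL\binom{L}{b-k}.$$
\end{proposition}

\begin{proof}
Put $V=yf^q$, so that $KV=V$. By Proposition \ref{Gx}, the series $X=G(x)$ satisfies
$$\frac{DX}{X}=\frac{m\,DV}{1+V},\qquad\frac{KX}{X}=-1+\frac{mV}{1+V}.$$
Consequently,
$$W(X)=\frac{m\,DV}{1-qV}=m\sum_{k\geq1}\frac{q^{k-1}}{k}\,D(V^k),$$
and $w_{b,k}=mq^{k-1}\frac bk\,[t^{b-k}]f(t)^{qk}$.

By Theorem \ref{diag}, the series $B=f^{1/m}$ satisfies $B=(1-tB^N)^{-1}$, that is, $B=1+tB^{q^2}$. Lagrange inversion gives
$$[t^a]B^r=\frac{r}{r+q^2a}\binom{r+q^2a}{a}.$$
For $r=mqk$ and $a=b-k$, we have $r+q^2a=L$, and the formula follows.
\end{proof}

The constants announced in the introduction are
\begin{equation}\label{const}
A=\frac{m^2}{q\sqrt{2\pi N}},\qquad\rho=\frac{(N+1)^{N+1}}{N^N},\qquad\kappa=\frac{q^{2m-1}}{N^m}.
\end{equation}

\begin{corollary}\label{stirling}
For fixed $k$, we have $w_{b,k}=A\kappa^k\rho^b\,b^{-1/2}\,(1+O(1/b))$.
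\end{corollary}

\begin{proof}
Stirling's formula gives
$$\binom{q^2b}{b}=\frac{q\,\rho^b}{\sqrt{2\pi Nb}}\,(1+O(1/b)).$$
Since $L-(b-k)=Nb+mk$, the quotient $\binom{L}{b-k}/\binom{q^2b}{b}$ equals
$$(q^2b)^{qk}\,b^k\,(Nb)^{-mk}=q^{2qk}N^{-mk}$$
up to a factor $1+O(1/b)$. Finally, $b/L=q^{-2}(1+O(1/b))$. Substitute these estimates into Proposition \ref{final}.
\end{proof}

\section{A Riccati equation and a recursion for $E(b-k,b)$}\label{riccati}

We now build up $G(x)$ one factor at a time. Fix $r\geq1$, and compute in ${\cal A}$ modulo $y^{r+1}{\cal A}$, and in $x{\cal A}$ modulo $xy^{r+1}{\cal A}$. For $H\in y{\cal A}$, the derivation $\partial_H$ is then nilpotent.

\begin{lemma}\label{ric}
Let $H\in y{\cal A}$ and $X_0\in x(1+y{\cal A})$. Then $W=W(\exp(\tau\partial_H)X_0)$ satisfies
\begin{equation}\label{riceq}
\frac{dW}{d\tau}=D^2H+\partial_HW+2(DKH)\,W+(K^2H)\,W^2.
\end{equation}
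\end{lemma}

\begin{proof}
Put $X=\exp(\tau\partial_H)X_0$ and $\Lambda=D+WK$. Differentiating $\Lambda X=0$ with respect to $\tau$, we get
$$\frac{dW}{d\tau}\,KX=-\Lambda\partial_HX=[\partial_H,\Lambda]X.$$
We have
$$[\partial_H,D]=(D^2H)K-(DKH)D,\qquad[\partial_H,K]=(DKH)K-(K^2H)D,$$
and therefore
$$[\partial_H,\Lambda]=\bigl(\partial_HW+D^2H+(DKH)W\bigr)K-\bigl(DKH+(K^2H)W\bigr)D.$$
Apply this to $X$, use $DX=-W\,KX$, and divide by $KX$.
\end{proof}

Put $h_{b,k}=mE(b-k,b)$. Enumerate the fractions $b/k$ with $b\geq k$ and $1\leq k\leq r$ as $p_1<p_2<\ldots$, and let
$$H_n=\sum_{b/k=p_n}h_{b,k}\,x^{b-k}y^b.$$
For $b>a$, the fraction $b/(b-a)$ decreases as $b/a$ increases. By (\ref{ham}), the automorphism $G$ thus acts as
$$\cdots\exp(\partial_{H_3})\exp(\partial_{H_2})\exp(\partial_{H_1}).$$
Assign to the fraction $p_n$ the interval $I_{p_n}=[n-1,n]$. Define $X_0=x$ and
$$X_\tau=\exp\bigl((\tau-n+1)\partial_{H_n}\bigr)X_{n-1}\quad\mbox{for }\tau\in I_{p_n}.$$
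Denote by $w_{b,k}(\tau)$ and $v_{b,k}(\tau)$ the coefficients of $x^{b-k}y^b$ in $W(X_\tau)$ and in $W(X_\tau)^2$, respectively. They are continuous and piecewise polynomial in $\tau$, and they vanish at $\tau=0$. All monomials of $H_n$ have $y$-degree at least $p_n$. Hence $w_{b,k}(\tau)$ is constant for large $\tau$, with value $w_{b,k}(\infty)=w_{b,k}$.

\begin{theorem}\label{rec}
For $k\leq r$ and $0\leq\tau\leq\infty$, we have
\begin{equation}\label{receq}
w_{b,k}(\tau)=\lambda_{b/k}(\tau)\,b^2h_{b,k}+R_{b,k}(\tau),
\end{equation}
where $\lambda_p(\tau)\in[0,1]$ is the length of $I_p\cap[0,\tau]$, and
\begin{align*}
R_{b,k}(\tau)=\sum_{i=1}^{k-1}\ \sum_{ib/k\leq c\leq b-k+i}h_{c,i}\int_{I_{c/i}\cap[0,\tau]}\Bigl(&\bigl(ib+(2i-k)c\bigr)\,w_{b-c,k-i}(s)\\
&+i^2\,v_{b-c,k-i}(s)\Bigr)\,ds.
\end{align*}
In particular, $b^2h_{b,k}=w_{b,k}-R_{b,k}(\infty)$.
\end{theorem}

\begin{proof}
We integrate (\ref{riceq}) from $0$ to $\tau$ and compare coefficients of $x^{b-k}y^b$. The term $D^2H$ gives the first summand of (\ref{receq}).

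Consider a monomial of $H$ of $y$-degree $c$ and excess $i$. In $\partial_HW+2(DKH)W$, it is paired with $w_{b-c,k-i}(s)$, with the factor
$$i(b-c)-c(k-i)+2ic=ib+(2i-k)c.$$
In $(K^2H)W^2$, it is paired with $v_{b-c,k-i}(s)$, with the factor $i^2$. In both cases, we need $b-c\geq k-i\geq1$.

It remains to justify the lower bound for $c$. The monomials whose $y$-degree is at most $p$ times their excess are closed under multiplication. For $s\in I_p$, only such monomials occur in $X_s/x$, and hence in $W(X_s)$ and its square. A non-zero contribution therefore requires $(b-c)/(k-i)\leq c/i$, which is equivalent to $c\geq ib/k$.
\end{proof}

The expression $R_{b,k}$ involves only data of excess less than $k$. Theorem \ref{rec} and Proposition \ref{final} thus determine all $E(b-k,b)$ by induction on $k$. We record the first two cases.

\begin{corollary}\label{small}
Put $e_b=E(b-1,b)$. Then
$$e_b=\frac{m}{b(qb+1)}\binom{q^2b+q}{b-1},$$
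and for odd $b\geq3$,
$$E(b-2,b)=\frac{mq}{b(qb+2)}\binom{q^2b+2q}{b-2}-\frac mb\sum_{1\leq j<b/2}j^2e_je_{b-j}.$$
\end{corollary}

\begin{proof}
We have $R_{b,1}=0$, which gives the first formula. It also shows that $w_{j,1}(s)=j^2h_{j,1}$ for $s\in I_c$ and $j<c$. Since $v_{j,1}=0$, we get $R_{b,2}(\infty)=b\sum_{j<b/2}j^2h_{j,1}h_{b-j,1}$ for odd $b$.
\end{proof}

\begin{remark}
The first formula is due to T.~Weist \cite{We}. Truncated convolutions like the one in the second formula also occur in rank two Donaldson-Thomas theory \cite{To}.
\end{remark}

\begin{example}
For $m=3$, the numbers $e_1,\ldots,e_6$ are $1,3,13,68,399,2530$. The second formula gives
$$E(1,3)=4-3=1,\qquad E(3,5)=\frac{1012}{5}-\frac{672}{5}=68,$$
and $E(5,7)=10788-6546=4242$. The first value is that of a point, and the second agrees with the identity $E(3,5)=E(3,4)$ from (\ref{symm}).
\end{example}

\section{Two-term asymptotics}\label{asymp}

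Define
\begin{equation}\label{sigma}
\sigma_k=\frac43\sum_{\substack{i+j=k\\ i,j\geq1}}(3i-j)\sqrt{\frac ji}.
\end{equation}
The first values are
$$\sigma_1=0,\qquad\sigma_2=\frac83,\qquad\sigma_3=\frac{14\sqrt2}{3},\qquad\sigma_4=\frac{16}{3}+\frac{32}{3\sqrt3}.$$

\begin{theorem}\label{main}
For fixed $m\geq3$ and $k\geq1$, and with the constants (\ref{const}), we have
$$E(b-k,b)=\frac Am\,\kappa^k\rho^b\,b^{-5/2}\Bigl(1-\frac{A\sigma_k}{\sqrt b}+O\Bigl(\frac{\log b}{b}\Bigr)\Bigr)\qquad(b\to\infty).$$
\end{theorem}

We use the notation of Section \ref{riccati}, with $r\geq k$. A tilde on a quantity with index $(b,k)$ denotes division by $\rho^b\kappa^k$. The formulas of Theorem \ref{rec} are homogeneous in $(b,k)$, so they hold unchanged for $\tilde h,\tilde w,\tilde v,\tilde R$. Corollary \ref{stirling} reads
\begin{equation}\label{wt}
\tilde w_{b,k}=Ab^{-1/2}+O(b^{-3/2}).
\end{equation}
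All implied constants below depend only on $m$ and $r$. We first prove a rough estimate, and then substitute it back into the recursion.

\begin{lemma}\label{rough}
For $1\leq k\leq r$, uniformly in $b\geq k$ and in $\tau$, we have
$$\tilde h_{b,k}=Ab^{-5/2}+O(b^{-3}),\qquad\tilde w_{b,k}(\tau)=\lambda_{b/k}(\tau)Ab^{-1/2}+O(b^{-1}).$$
Moreover, the terms involving $\tilde v$ contribute $O(b^{-3/2})$ to $\tilde R_{b,k}(\tau)$.
\end{lemma}

\begin{proof}
We use induction on $k$. In every term of $\tilde R_{b,k}(\tau)$, we have $c\geq b/k$, so $\tilde h_{c,i}=O(b^{-5/2})$ by the induction hypothesis. Each integral is taken over an interval of length at most $1$. The terms involving $\tilde w$ thus contribute
$$O\Bigl(b^{-5/2}\cdot b\cdot\sum_{d=1}^bd^{-1/2}\Bigr)=O(b^{-1}).$$
For $j<k$, the induction hypothesis also gives
$$\tilde v_{d,j}(s)=O\Bigl(\sum_{0<e<d}e^{-1/2}(d-e)^{-1/2}\Bigr)=O(1).$$
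There are $O(b)$ terms involving $\tilde v$, so they contribute $O(b^{-3/2})$. Hence $\tilde R_{b,k}(\tau)=O(b^{-1})$. This also holds for $k=1$, where $\tilde R_{b,1}=0$.

Taking $\tau=\infty$ in (\ref{receq}) and using (\ref{wt}), we get $b^2\tilde h_{b,k}=Ab^{-1/2}+O(b^{-1})$. Substituting this into (\ref{receq}) for arbitrary $\tau$ gives the estimate for $\tilde w_{b,k}(\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By (\ref{receq}) and (\ref{wt}), it suffices to show that
\begin{equation}\label{goal}
\tilde R_{b,k}(\infty)=A^2\sigma_k\,b^{-1}+O(b^{-3/2}\log b).
\end{equation}
We simplify the sum defining $\tilde R_{b,k}(\infty)$ in four steps, using Lemma \ref{rough}.
\begin{enumerate}
\item We omit the terms involving $\tilde v$. The error is $O(b^{-3/2})$.
\item We omit the terms with $c=ib/k$. There are fewer than $k$ of them, and each has $b-c\geq b/k$. The error is $O(b^{-2})$.
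\item We replace $\tilde h_{c,i}$ by $Ac^{-5/2}$. The error is $O(b^{-3}\cdot b\cdot b^{1/2})=O(b^{-3/2})$.
\item In the remaining terms, we have $(b-c)/(k-i)<c/i$, so $\lambda_{(b-c)/(k-i)}(s)=1$ for all $s\in I_{c/i}$. We replace $\tilde w_{b-c,k-i}(s)$ by $A(b-c)^{-1/2}$. The error is $O(b^{-3/2}\sum_{d\leq b}d^{-1})=O(b^{-3/2}\log b)$.
\end{enumerate}
What is left is
$$\frac{A^2}{b}\sum_{i=1}^{k-1}\ \frac1b\sum_{ib/k<c\leq b-k+i}\varphi_i\Bigl(\frac cb\Bigr),\qquad\varphi_i(\xi)=\frac{i+(2i-k)\xi}{\xi^{5/2}(1-\xi)^{1/2}}.$$
On $[i/k,1)$, we have $\varphi_i(\xi)=O((1-\xi)^{-1/2})$ and $\varphi_i'(\xi)=O((1-\xi)^{-3/2})$. The $i$-th Riemann sum therefore differs from $\int_{i/k}^1\varphi_i(\xi)\,d\xi$ by $O(b^{-1/2})$.

With $j=k-i$, the substitution $\xi=1/(1+u^2)$ gives
$$\int_{i/k}^1\varphi_i(\xi)\,d\xi=2\int_0^{\sqrt{j/i}}(2i-j+iu^2)\,du=\frac43(3i-j)\sqrt{\frac ji}.$$
Summation over $i$ yields $\sigma_k$, which proves (\ref{goal}).
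\end{proof}

For the application, we need the sign of the second differences of $(\sigma_k)$.

\begin{proposition}\label{convex}
For all $k\geq2$, we have $\sigma_{k+1}-2\sigma_k+\sigma_{k-1}>0$.
\end{proposition}

\begin{proof}
Put $P_\nu(z)=\sum_{j\geq1}j^\nu z^j$. By (\ref{sigma}),
$$\frac34\sum_k\sigma_kz^k=3P_{1/2}^2-P_{-1/2}P_{3/2}.$$
Write $(1-z)P_{1/2}=\sum_{j\geq1}d_jz^j$ and $(1-z)^2P_{3/2}=\sum_{j\geq1}g_jz^j$. Multiplying the identity by $(1-z)^2$ and taking the coefficient of $z^{k+1}$, we get
\begin{equation}\label{second}
\frac34(\sigma_{k+1}-2\sigma_k+\sigma_{k-1})=3\sum_{i=1}^kd_id_{k+1-i}-\sum_{i=1}^k\frac{g_{k+1-i}}{\sqrt i}.
\end{equation}
We compare both sums with the integral $\int_0^M\xi^{-1/2}(M-\xi)^{-1/2}d\xi=\pi$, valid for every $M>0$.

Since $d_i=\sqrt i-\sqrt{i-1}$, we have
$$d_i=\frac12\int_{i-1}^i\frac{d\xi}{\sqrt\xi},\qquad d_{k+1-i}=\frac12\int_{i-1}^i\frac{d\xi}{\sqrt{k-\xi}}.$$
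The first integrand decreases and the second increases. Chebyshev's integral inequality on the intervals $[i-1,i]$ gives
$$\sum_{i=1}^kd_id_{k+1-i}\geq\frac14\int_0^k\frac{d\xi}{\sqrt{\xi(k-\xi)}}=\frac\pi4.$$

Let $u_+^\nu$ denote $u^\nu$ for $u>0$, and $0$ otherwise. The number $g_j$ is a second difference of $u_+^{3/2}$, whose first derivative is absolutely continuous. Hence
$$g_{k+1-i}=\frac34\int_0^1\int_{i-1}^i(k-\eta-\xi)_+^{-1/2}\,d\xi\,d\eta.$$
Using $i^{-1/2}<\xi^{-1/2}$ for $i-1<\xi<i$, we obtain
$$\sum_{i=1}^k\frac{g_{k+1-i}}{\sqrt i}<\frac34\int_0^1\int_0^{k-\eta}\frac{d\xi\,d\eta}{\sqrt{\xi(k-\eta-\xi)}}=\frac{3\pi}{4}.$$
Thus the right hand side of (\ref{second}) is positive.
\end{proof}

\section{Application to log-concavity}\label{app}

We can now decide log-concavity along progressions near the diagonal.

\begin{theorem}\label{lc}
Fix $m\geq3$, a non-zero integer $k$, and $\delta=(\delta_1,\delta_2)\in{\bf Z}^2$ such that $l=\delta_2-\delta_1$ is different from $0$ and $\pm k$. Put $\gamma=(a,a+k)$. For all sufficiently large $a$ such that each of $\gamma$, $\gamma-\delta$ and $\gamma+\delta$ has coprime entries, we have
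\begin{align*}
E(\gamma)^2&>E(\gamma-\delta)E(\gamma+\delta)\quad\mbox{if }|l|<|k|,\\
E(\gamma)^2&<E(\gamma-\delta)E(\gamma+\delta)\quad\mbox{if }|l|>|k|.
\end{align*}
\end{theorem}

\begin{proof}
Put $\omega=\kappa\sqrt\rho$. Since $N<q^2$, we have $\kappa>1/q$ and $\rho>q^2$, so $\omega>1$.

Consider coprime vectors $(a',b')$ with $j=|b'-a'|\geq1$ fixed, and put $n=(a'+b')/2$. The larger entry is $n+j/2$. Theorem \ref{main} and (\ref{symm}) give
$$E(a',b')=\frac Am\,\omega^j\rho^n\,n^{-5/2}\Bigl(1-\frac{A\sigma_j}{\sqrt n}+O\Bigl(\frac{\log n}{n}\Bigr)\Bigr).$$
For our three vectors, the values of $n$ form an arithmetic progression and are equal to $a+O(1)$. Therefore
\begin{equation}\label{ratio}
\frac{E(\gamma-\delta)E(\gamma+\delta)}{E(\gamma)^2}=\omega^{|k-l|+|k+l|-2|k|}\Bigl(1-\frac{AS}{\sqrt a}+O\Bigl(\frac{\log a}{a}\Bigr)\Bigr),
\end{equation}
where $S=\sigma_{|k-l|}+\sigma_{|k+l|}-2\sigma_{|k|}$.

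If $|l|>|k|$, the exponent of $\omega$ is positive, so (\ref{ratio}) tends to a limit greater than $1$. If $|l|<|k|$, the exponent vanishes, and $S>0$ by Proposition \ref{convex}. Then (\ref{ratio}) is less than $1$ for large $a$.
\end{proof}

Taking $\delta=(0,1)$, we obtain the following form of Okada's conjecture.

\begin{corollary}\label{cor}
Let $m\geq3$ and $k\geq2$. For all but finitely many $a$ coprime to $(k-1)k(k+1)$, we have
$$\frac{E_m(a,a+k+1)}{E_m(a,a+k)}<\frac{E_m(a,a+k)}{E_m(a,a+k-1)}.$$
In particular, (\ref{okada}) holds for all but finitely many $a$ coprime to $6$. More precisely,
$$\frac{E_3(a,a+2)\,E_3(a,a+4)}{E_3(a,a+3)^2}=1-\frac{36+16\sqrt3-42\sqrt2}{\sqrt{6\pi a}}+O\Bigl(\frac{\log a}{a}\Bigr),$$
where $(36+16\sqrt3-42\sqrt2)/\sqrt{6\pi}\approx0.994$.
\end{corollary}

\begin{proof}
The first statement is a case of Theorem \ref{lc}. For the last formula, substitute $A=9/(2\sqrt{6\pi})$ and
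$$\sigma_2+\sigma_4-2\sigma_3=\frac23\Bigl(12+\frac{16}{\sqrt3}-14\sqrt2\Bigr)$$
into (\ref{ratio}).
\end{proof}

The second case of Theorem \ref{lc} shows that (\ref{okada}) cannot be extended to all consecutive triples of coprime dimension vectors.

\begin{corollary}
For $n\to\infty$ with $n\not\equiv1\bmod3$, we have
$$\frac{E_3(2n+1,n-1)\,E_3(2n+1,n+1)}{E_3(2n+1,n)^2}\longrightarrow\frac{2^{18}}{3^9}>1.$$
\end{corollary}

\begin{proof}
Each of the three vectors has coprime entries. By (\ref{symm}), we have $E_3(2n+1,j)=E_3(j,3j-2n-1)$. For $j=n-1,n,n+1$, this gives the progression with $\gamma=(n,n-1)$ and $\delta=(1,3)$, so that $k=-1$ and $l=2$. By (\ref{ratio}), the limit is $\omega^2=\kappa^2\rho=(32/27)^2\cdot256/27$.
\end{proof}

\end{document}
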